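# Exact asymptotics of the critical point shift for the marginal random walk pinning model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the logarithmic asymptotics, with the exact constant, of the shift between the quenched and annealed critical points of the random walk pinning model at marginality. For disorder intensity $\rho\downarrow0$, the shift is $\exp(-(0.818\ldots+o(1))/\rho)$ for the simple random walk on $\mathbb Z^3$, and $\exp(-(2.158\ldots+o(1))/\sqrt\rho)$ for $\frac23$-stable walks. The second result disproves a conjecture of Berger and Lacoin. We also show that the shift has order $\rho/\log(1/\rho)$ on $\mathbb Z^4$ and for $\frac12$-stable walks.

## 1. Introduction

Let $J$ be a symmetric probability on $\mathbb Z^d$. Let $W$ be the rate-one walk with jump law $J$, generator $\mathcal L$ and transition function $p_t(x)$. For $\rho\in(0,\frac12]$, let $X$ and $Y$ be independent copies of $W$ run at rates $1-\rho$ and $\rho$, with laws $\mathbf P$ and $\mathbb P$. Put $R=X-Y$ and $L_t=\int_0^t\mathbf 1_{\{R_s=0\}}ds$. The quenched free energy
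$$F(\rho,\beta)=\lim_{t\to\infty}t^{-1}\log\mathbf E[e^{\beta L_t}]$$
exists $\mathbb P$-a.s., and is unchanged if $\mathbf 1_{\{R_t=0\}}$ is inserted [BL1, Prop. 1.2]. We study the shift
$$\Delta(\rho)=\beta_c(\rho)-\beta_0,\qquad \beta_c(\rho)=\inf\{\beta:F(\rho,\beta)>0\},\qquad \beta_0^{-1}=\int_0^\infty p_t(0)\,dt,$$
in the following cases.

- **(SRW$_d$)** The simple random walk on $\mathbb Z^d$, $d=3,4$.
- **(ST$_\kappa$)** $d=1$, $J$ is non-increasing in $|x|$, and $J(x)\sim|x|^{-5/3}(\log|x|)^\kappa$, with $\kappa\in\mathbb R$.
- **(ST′)** $d=1$, $J$ is non-increasing in $|x|$, and $J(x)\sim|x|^{-3/2}$.

The cases (SRW$_3$) and (ST$_\kappa$) are *marginal* for the Harris criterion.

### Previous results

The best bounds on $-\log\Delta(\rho)$ that I know of are as follows, up to constant factors.

| Case | Lower bound [BL1] | Upper bound |
|---|---|---|
| (SRW$_3$) | $\rho^{-1/2}$ | $\rho^{-2-\varepsilon}$ [BS2] |
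| (ST$_\kappa$), $\kappa<1/3$ | $\rho^{-1/2}$ | $\rho^{-1}$ [BL2] |
| (ST$_\kappa$), $\kappa=1/3$ | $(\rho\log\frac1\rho)^{-1/2}$ | $\rho^{-1}\log\frac1\rho$ [BL2] |
| (ST$_\kappa$), $\kappa>1/3$ | $\rho^{-1/(1+3\kappa)}$ | $\rho^{-1/(3\kappa)}$ [BL2] |

For $\kappa=1/3$ we quote what [BL1, Prop. 5.1] gives; the exponent of the logarithm is printed with the opposite sign in [BL1, Thm. 2.6]. After [BL2, Thm. 1.4], Berger and Lacoin conjecture that their bounds in the last column are sharp.

For (SRW$_4$) and (ST′), [BL1, Thm. 2.3] gives $\Delta\le C\rho$. For (SRW$_4$), [BS1] gives $\Delta\ge c_\varepsilon\rho^{1+\varepsilon}$. The order $\rho/\log(1/\rho)$ is conjectured in [BL1, Rem. 2.5].

### New results

Integrals in $k$ are over $[-\pi,\pi]^d$ with normalized Lebesgue measure. Let $q(k)=\sum_yJ(y)(1-\cos k\cdot y)$, and set
$$\vartheta=\arctan\frac{9\sqrt3\,\beta_0^2}{\pi^2},\qquad b=\frac8{\pi\Gamma(1/3)^3},\qquad \Sigma_J=\sum_yJ(y)\Big(\int\frac{1-\cos k\cdot y}{q(k)^2}\,dk\Big)^2 .$$
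For $\kappa<1/3$, let $j_\kappa$ be the first positive zero of the Bessel function $\mathsf J_{-(1+3\kappa)/2}$.

**Theorem 1.** *In the marginal cases, $\log\Delta(\rho)\sim-\ell/2$ as $\rho\downarrow0$, where*
$$\ell=\begin{cases}\dfrac{\sqrt3\,\pi\vartheta}{2\rho}&(\mathrm{SRW}_3),\\[2mm] j_\kappa\,(b\rho)^{-1/2}&(\mathrm{ST}_\kappa),\ \kappa<\frac13,\\[1mm] 2\,\big(b\rho\log\frac1\rho\big)^{-1/2}&(\mathrm{ST}_\kappa),\ \kappa=\frac13,\\[1mm] \dfrac23\Big(\dfrac{(1+3\kappa)\pi}{\Gamma(1/3)^3\,\Sigma_J\,\rho}\Big)^{1/(1+3\kappa)}&(\mathrm{ST}_\kappa),\ \kappa>\frac13.\end{cases}$$

On $\mathbb Z^3$ we have $\beta_0=0.6594\ldots$, and for $\kappa=0$ we have $j_0=\pi/2$. This gives the numbers in the abstract. Thus neither earlier exponent is the right one on $\mathbb Z^3$, and the conjecture of [BL2] fails for every $\kappa$.

**Theorem 2.** *In the cases* (SRW$_4$) *and* (ST′), *$\Delta(\rho)\asymp\rho/\log(1/\rho)$ as $\rho\downarrow0$.*

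These theorems settle the cases in which the shift bounds of [BL1, Thms. 2.3 and 2.6] were not matched.

### Method and credit

Moments of the partition function are governed by many-body operators [GH]. The second moment corresponds to a lattice three-body problem of Efimov type, to which we apply the usual Birman–Schwinger reduction [ALM]. We locate its binding energy at $e^{-(1+o(1))\ell}$ and show that this energy determines the shift.

Localization then follows from a rare-stretch argument in the style of [BG]. For delocalization, an inequality of hypercontractive type turns growth of the second moment into a tail estimate with exponent below 2. We detect the resulting rare regions along the size-biased path, an idea of Junk and Lacoin [JL]. We conclude with a variant of the change of measure and coarse graining of [GLT].

Sharp constants were known for i.i.d. pinning [BL3]. Berger and Cottini [BC] showed that second moments give sharp free energy asymptotics for two-dimensional Gaussian polymers, where Bessel zeros also appear.

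**Conventions.** Constants $c,C$ do not depend on $\rho$, and $o(1)$ refers to $\rho\downarrow0$. We use Karamata's theorems and Potter's bounds [BGT] freely. A prime on a function of $k$ means evaluation at $k'$. Derivatives are written with a dot.

## 2. Preliminaries and two criteria

Let
$$c_1=\int_{\mathbb R}\frac{1-\cos t}{|t|^{5/3}}dt=\tfrac32\Gamma(\tfrac13),\qquad c_2=\int_{\mathbb R}\frac{1-\cos t}{|t|^{4/3}}dt=3\sqrt3\,\Gamma(\tfrac23).$$
As $k\to0$, $q(k)$ is equivalent to $|k|^2/2d$, to $c_1|k|^{2/3}\log^\kappa(1/|k|)$, or to $c|k|^{1/2}$, according to the case. Hence $N(v)=\int\mathbf 1_{\{q\le v\}}dk$ is regularly varying at $0$ with index $1+\alpha$, where $\alpha=\frac12$ in Theorem 1 and $\alpha=1$ in Theorem 2. In the marginal cases, with $\kappa=0$ for (SRW$_3$),
$$N(v)\sim\tfrac23w_0\,v^{3/2}\log^{-3\kappa/2}\tfrac1v,\qquad w_0^2=\frac{27}{2\pi^4}\ \ (\mathrm{SRW}_3),\qquad w_0^2=\frac{(2/3)^{1+3\kappa}}{\pi^2\Gamma(1/3)^3}\ \ (\mathrm{ST}_\kappa).$$

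Define
$$\beta_\lambda^{-1}=\int\frac{dk}{q+\lambda},\qquad D(\lambda)=\beta_0^{-1}-\beta_\lambda^{-1}=\int\frac{\lambda\,dk}{q(q+\lambda)}.$$
For small $\lambda$, $\beta_\lambda-\beta_0\asymp D(\lambda)$. This has order $N(\lambda)/\lambda$ if $\alpha=\frac12$, and order $\lambda\log(1/\lambda)$ if $\alpha=1$. For $\lambda>0$, the operator $\mathcal L+\beta_\lambda\mathbf 1_0$ has eigenvalue $\lambda$, with eigenfunction $\int_0^\infty e^{-\lambda t}p_t\,dt$.

Put $U_{s,t}(x,y)=\mathbf E[e^{\beta(L_t-L_s)}\mathbf 1_{\{R_t=y\}}\mid R_s=x]$. These matrices are multiplicative in time and independent over disjoint intervals, and $\mathbb EU_{0,t}=e^{t(\mathcal L+\beta\mathbf 1_0)}$.

Let $H=\mathcal L+\beta_0\mathbf 1_0$ and $P_t=e^{tH}$. By Cauchy–Schwarz in Fourier variables $H\le0$, so $P_t(0,0)$ is non-increasing. The resolvent identity gives
$$\int_0^\infty e^{-zt}P_t(0,0)\,dt=\frac1{\beta_z-\beta_0}.\tag{1}$$
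In the marginal cases it follows that $P_t(0,0)$ is regularly varying with index $-\frac12$.

The function $h=\beta_0\int_0^\infty p_t\,dt$ satisfies $h(0)=1$ and $Hh=0$. The *size-biased law* $\tilde P$ of $(X,Y)$ has density $e^{\beta_0L_t}h(R_t)$ up to time $t$. Under $\tilde P$, $R$ is a recurrent Markov chain with kernel $P_t(x,y)h(y)/h(x)$, which does not depend on $\rho$. The increments of $(X,Y)$ regenerate at stopping times at which $R=0$. Write $\tau_t=\inf\{s\ge t:R_s=0\}$.

**Lemma 3.** *For $t\ge1$, $0<a<\alpha$ and $y,z>0$,*
$$\tilde E(\tau_t/t)^a\le C_a,\qquad \tilde Ee^{c(\beta_{1/t}-\beta_0)L_{2t}}\le2,\qquad \tilde P(L_t\le y)\le e^{-zt}+y(\beta_z-\beta_0).$$

*Proof.* By (1) and the Markov property,
$$1-\tilde Ee^{-z\tau_t}=(\beta_z-\beta_0)\int_0^te^{-zs}P_s(0,0)\,ds\le e\,\frac{\beta_z-\beta_0}{\beta_{1/t}-\beta_0}.$$
Taking $z=1/(yt)$ gives $\tilde P(\tau_t>yt)\le C_ay^{-a}$ for all $a<\alpha$, which proves the first bound. From any starting point $\tilde EL_{2t}\le e^2/(\beta_{1/t}-\beta_0)$, so the second bound is Khas'minskii's lemma. For the third, $L$ evaluated at an independent exponential time of rate $z$ is exponential with mean $1/(\beta_z-\beta_0)$. ∎

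**Lemma 4 (localization).** *There is $\delta\in(0,1)$, depending only on $J$, with the following property. If $a>0$, $\beta=\beta_a$, and $\mathbb E[U_{0,t}(0,0)^2]\le e^{(2+\delta)at}$ for all $t$, then $\beta_c(\rho)\le\beta_a$.*

*Proof.* There is $C_0\ge1$ such that
$$\|\log p_{(1-\rho)s}(Y_s)\|_{L^2(\mathbb P)}\le C_0\log s\qquad(s\ge2).\tag{2}$$
For the simple walk this follows from $p_s(y)\ge cs^{-d/2}e^{-C|y|^2/s}$, $s\ge1$. For the other walks use $p_s(y)\ge e^{-1}p_{s-1}(0)J(y)$ and $\mathbb E|Y_s|^{1/4}\le Cs$. Take $\delta=1/(4C_0)$.

We have $\mathbb EU_{0,t}(0,0)\ge2c_\beta e^{at}$ for some $c_\beta>0$. Let $s_n=n(t+2)+2$, and call $n\ge0$ *good* if $U_{s_n,s_n+t}(0,0)\ge c_\beta e^{at}$. These events are independent. By Paley–Zygmund their probability is $p\ge c_\beta^2e^{-\delta at}$.

If $n$ is the first good index, then $U_{0,s_n+t}(0,0)\ge p_{(1-\rho)s_n}(Y_{s_n})\,c_\beta e^{at}$. By (2), Cauchy–Schwarz and Jensen, the logarithm of the right side has mean at least
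$$at+\log c_\beta-C_0\sum_{n\ge0}p(1-p)^{n/2}\log s_n\ \ge\ at+\log c_\beta-2C_0\log\frac{2(t+2)}p .$$
This is positive for large $t$. The stretches ending at successive good intervals are i.i.d. and have finite mean length. The law of large numbers gives $F(\rho,\beta)>0$. ∎

**Lemma 5 (delocalization).** *There are $\varepsilon_0,c>0$, depending only on $J$, with the following property. Let $T\ge1$. Let $(\mathcal A_s)_{s\ge0}$ be a jointly measurable family of events, with $\mathcal A_s$ determined by the increments of $Y$ on $[s,s+T]$. Put $\mathcal C_i=\bigcup_{iT\le s<(i+1)T}\mathcal A_s$. If*
$$\mathbb P(\mathcal C_i)\le\varepsilon_0\ \text{ for all }i,\qquad \tilde P(\mathcal A_s^c\mid R_s=0)\le\varepsilon_0\ \text{ for all }s,$$
*then $\Delta(\rho)\ge c(\beta_{1/T}-\beta_0)$.*

*Proof.* Let $g_i=1+\varepsilon_0^{-1}\mathbf 1_{\mathcal C_i}$, so that $\mathbb Eg_i\le2$. Define
$$\Xi=\sum_{n\ge0}\ \sum_{i_0,\dots,i_n}\ \prod_{j<n}\frac{g_{i_j}}{2(i_{j+1}-i_j)^2},$$
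where $i_0=0$ and $i_{j+1}-i_j\ge2$. The factors in each product are independent, and $\sum_{i\ge2}i^{-2}<1$. Hence $\mathbb E\,\Xi<\infty$.

Let $\beta=\beta_0+c(\beta_{1/T}-\beta_0)$, $S_0=0$, $S_{j+1}=\tau_{S_j+2T}$, and
$$Q_j=2\Big(\frac{S_{j+1}-S_j}T\Big)^{1/8}\big(\varepsilon_0+\mathbf 1_{\mathcal A_{S_j}^c}\big)^{1/16}e^{(\beta-\beta_0)(L_{S_j+2T}-L_{S_j})}.$$
Apply Hölder's inequality with three equal exponents, and Lemma 3. If $c$ and $\varepsilon_0$ are small, the $\tilde P$-expectation of $Q_j$ given the past at time $S_j$ is at most $\frac12$.

Suppose $S_n\le t<S_{n+1}$. Bound $\Xi$ below by its term with $i_j=\lfloor S_j/T\rfloor$. We have $i_{j+1}-i_j\le2(S_{j+1}-S_j)/T$ and $1/g_{i_j}\le\varepsilon_0+\mathbf 1_{\mathcal A_{S_j}^c}$. Therefore
$$e^{(\beta-\beta_0)L_t}\le e^{2\beta T}\,\Xi^{1/16}\prod_{j<n}Q_j .$$
It follows that
$$U_{0,t}(0,0)\le e^{2\beta T}\,\Xi^{1/16}\sum_{n\ge0}\mathbf E\Big[e^{\beta_0L_t}h(R_t)\mathbf 1_{\{S_n\le t\}}\prod_{j<n}Q_j\Big].$$
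The sum has $\mathbb P$-mean at most $\sum_n2^{-n}=2$. By Fatou's lemma $\liminf_tU_{0,t}(0,0)<\infty$ a.s., so $F(\rho,\beta)=0$. ∎

## 3. Two replicas

We shall need to average over part of the disorder. A *scheme* is a family of disjoint sets $B\subset\mathbb Z^d\setminus\{0\}$ with $J(B)>0$, called bins, which is stable under $B\mapsto-B$. Put $\mu_B=J(\cdot\mid B)$ and $\nabla_Bu=\mu_B*u-u$. Let $\mathcal G_t$ record, for each bin, the times up to $t$ at which $-Y$ makes a jump in that bin.

For summable $f\ge0$, let $u_t=\mathbb E[fU_{0,t}\mid\mathcal G_t]$. In the *full scheme*, whose bins are all the singletons, $u_t=fU_{0,t}$.

Given $\mathcal G_t$, the recorded jumps are independent with laws $\mu_B$. The other jumps of $R$ have intensity $J-\rho\sum_BJ(B)\mu_B\ge J/2$. So $u_t$ is the Markov process
$$u\to u+\nabla_Bu\ \text{ at rate }\rho J(B),\qquad \dot u=(\mathcal L+\beta\mathbf 1_0)u-\rho\sum_BJ(B)\nabla_Bu\ \text{ between jumps}.\tag{3}$$
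Hence $\mathbb E[u_t\otimes u_t]=e^{t\mathbf H}(f\otimes f)$, where
$$\mathbf H=\mathbf L+\beta(\mathbf 1_0\otimes1+1\otimes\mathbf 1_0),\qquad \mathbf L=\mathcal L\otimes1+1\otimes\mathcal L+\rho\sum_BJ(B)\nabla_B\otimes\nabla_B .$$
We regard $\mathbf H$ as a bounded self-adjoint operator on the symmetric functions in $\ell^2(\mathbb Z^d\times\mathbb Z^d)$. The operator $\mathbf L$ generates a symmetric walk on $\mathbb Z^{2d}$. Each coordinate of this walk is a copy of $W$, and has its own independent component of intensity $J/2$.

The symbol of $-\mathbf L$ is $q+q'-\rho r$, where $r(k,k')=\sum_BJ(B)(1-\hat\mu_B)(1-\hat\mu_B')$ is real. The even part of $r$ in $k'$ is
$$r_+=\sum_BJ(B)(1-\operatorname{Re}\hat\mu_B)(1-\operatorname{Re}\hat\mu_B').$$
Since $|1-\hat\mu_B|^2\le2(1-\operatorname{Re}\hat\mu_B)$,
$$0\le r_+\le2\min(q,q'),\qquad r^2\le4qq'.\tag{4}$$

Given $a\ge0$ and $z>0$, set
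$$m=q+a,\qquad\Omega_0=m+m'+z,\qquad\Omega=\Omega_0-\rho r,\qquad \mathcal T\xi(k)=\int\frac{\xi+\xi'}\Omega\,dk' .$$
By (4), $|\Omega/\Omega_0-1|\le\rho$.

**Lemma 6.** *Let $\beta=\beta_a$. Then $\mathcal T\ge0$ on $L^2$, and $\sup\operatorname{spec}\mathbf H-(2a+z)$ has the same sign as $\beta\|\mathcal T\|-1$. For real $\xi=\varphi/m\in L^2$,*
$$\langle\xi,(\beta^{-1}-\mathcal T)\xi\rangle=\mathcal D+\mathcal M-\mathcal P,$$
*where, with integrals in $dk\,dk'$,*
$$\mathcal D=\frac12\iint\frac{(\varphi-\varphi')^2}{mm'\Omega},\qquad \mathcal M=\iint\frac{z\varphi^2}{m^2m'\Omega},\qquad \mathcal P=\iint\frac{\varphi^2}{m^2m'}\Big(\frac{\rho r_+}{\Omega_0}+\frac{\rho^2r^2}{\Omega_0\Omega}\Big).$$

*Proof.* Let $\mathcal B\hat\Psi=\int\hat\Psi\,dk'$, so that $\mathcal B^*\xi=(\xi+\xi')/2$. Then
$$2a+z-\mathbf H=\Omega^{1/2}\big(1-2\beta\,\Omega^{-1/2}\mathcal B^*\mathcal B\,\Omega^{-1/2}\big)\Omega^{1/2},\qquad\mathcal T=2\mathcal B\Omega^{-1}\mathcal B^*.$$
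Since $\Omega$ is bounded above and below, the first assertions follow.

Next insert $\beta^{-1}=\int dk'/m'$ and $-2\varphi\varphi'=(\varphi-\varphi')^2-\varphi^2-\varphi'^2$. The quadratic form becomes $\mathcal D+\iint\varphi^2(z-\rho r)/(m^2m'\Omega)$. Finally $r/\Omega=r/\Omega_0+\rho r^2/(\Omega_0\Omega)$, and the odd part of $r$ integrates to zero in the first of these two terms. ∎

## 4. The binding energy

In Sections 4 and 5 we consider the marginal cases.

For (ST$_\kappa$), the *$(\eta,\lambda)$-scheme* consists of the nonempty bins $\{(1+\eta)^n\le|y|<(1+\eta)^{n+1}\}$ with $n\ge0$ and $(1+\eta)^n\le1/N(\lambda)$. For (SRW$_3$) this name means the full scheme.

**Proposition 7.**

1. *Fix $\zeta,\delta\in(0,1)$ and let $a=e^{-\zeta\ell}$. For small $\rho$, the full scheme at $\beta=\beta_a$ satisfies $\mathbf H\le(2+\delta)a$.*
2. *Fix $\zeta>1$ and let $\lambda=e^{-\zeta\ell}$. There is $\eta\in(0,1)$ such that, for small $\rho$, the $(\eta,\lambda)$-scheme at $\beta=\beta_0$ and disorder intensity $(1-\eta)\rho$ satisfies $\sup\operatorname{spec}\mathbf H>\lambda$.*

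### 4.1 A one-dimensional limit

Near $k=0$, let $s(k)$ be minus the logarithm of the equivalent of $q(k)$ given in Section 2. Outside a small ball, choose $s$ measurably so that it spreads the measure $q^{-3/2}dk$ uniformly over the remaining interval $[0,s_0]$.

Then $s+\log q$ is bounded and tends to $0$ as $k\to0$. The image of $q^{-3/2}dk$ under $s$ is $w(s)\,ds$, where
$$w(s)\asymp(1+s)^{-3\kappa/2},\qquad w(s)\sim w_0s^{-3\kappa/2}\quad(s\to\infty).$$
Put $d\bar k=q^{-3/2}dk/w(s)$, whose image is Lebesgue measure. We have
$$\frac{dk\,dk'}{qq'(q+q')}=K\Big(\log\frac q{q'}\Big)\,w(s)w(s')\,d\bar k\,d\bar k',\qquad K(u)=\frac1{2\cosh(u/2)},\tag{5}$$
with $\int K=\pi$ and $\int u^2K(u)\,du=\pi^3$.

For the full scheme define $V=\rho V_1+\rho^2V_2$, where
$$V_1=\frac1{q^2}\int\frac{r_+\,dk'}{q'(q+q')},\qquad V_2=\frac1{q^2}\int\frac{r^2\,dk'}{q'(q+q')^2}.$$
By (4),
$$V_i\le4D(q)/q^2,\qquad\text{and}\qquad D(q)q^{-2}\,dk\asymp w(s)^2\,d\bar k.\tag{6}$$
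Let $c_\rho=\frac12\pi^3w_0^2\,\ell^{-1-3\kappa}$, and let $\nu_\rho$ be the image of $c_\rho^{-1}V\,dk$ under $y=s/\ell$.

**Lemma 8.** *The measures $\nu_\rho$ converge vaguely on $[0,\infty)$ to*
$$\nu=\begin{cases}\vartheta\cot\vartheta\ \delta_0+\vartheta^2dy&(\mathrm{SRW}_3),\\ j_\kappa^2\,y^{-3\kappa}dy&(\mathrm{ST}_\kappa),\ \kappa<\frac13,\\ (1+3\kappa)\,\delta_0&(\mathrm{ST}_\kappa),\ \kappa\ge\frac13.\end{cases}$$

*Proof.* Symmetrizing in $k,k'$ gives $\int V_1\,dk=\frac12\iint r_+/(qq')^2=\Sigma_J/2$.

*Case* (SRW$_3$). Lattice symmetry gives $\Sigma_J=\beta_0^{-2}$. So $\rho V_1$ contributes an atom at $0$ of mass $\rho\ell/(\pi^3w_0^2\beta_0^2)=\vartheta\cot\vartheta$.

For small $k,k'$ we have $r=-k\cdot k'/3+o(|k||k'|)$. The angular average of $r^2$ is therefore equivalent to $\frac43qq'$. As $k\to0$,
$$V_2\sim\frac4{3q}\int\frac{dk'}{(q+q')^2}\sim\frac{2\pi}3w_0\,q^{-3/2}.$$
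Thus $\rho^2V_2$ contributes the density $4\rho^2\ell^2/(3\pi^2)=\vartheta^2$.

*Case* (ST$_\kappa$). Here $r_+=q+q'-\frac12[q(k+k')+q(k-k')]$. As $k\to0$,
$$\frac{r_+(k,tk)}{q(k)}\to\bar r(t)=\frac1{c_1}\int_{\mathbb R}\frac{(1-\cos y)(1-\cos ty)}{|y|^{5/3}}\,dy .$$
We use dominated convergence, justified by (4), and $|k|/\pi\sim N(q)$. This gives
$$V_1\sim\frac I3\,w(s)\,q^{-3/2},\qquad I=\int_{\mathbb R}\frac{\bar r(t)\,dt}{|t|^{2/3}(1+|t|^{2/3})}.\tag{7}$$
Average this integral with its transform under $t\mapsto1/t$, and apply Fubini:
$$I=\frac12\int_{\mathbb R}\frac{\bar r(t)}{|t|^{4/3}}\,dt=\frac{c_2^2}{2c_1}=\frac{12\pi^2}{\Gamma(1/3)^3}=\frac32\pi^3b .$$
By (6), the term $\rho^2V_2$ is negligible. There are three cases.

- If $\kappa<\frac13$, the limiting density is $b\rho\ell^2y^{-3\kappa}=j_\kappa^2y^{-3\kappa}$.
- If $\kappa=\frac13$, then $\nu_\rho([0,y])\sim b\rho\ell^2\log\ell\to2$ for each $y>0$.
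- If $\kappa>\frac13$, then $\Sigma_J<\infty$ and $\nu_\rho([0,y])\to\rho\Sigma_J/(2c_\rho)=1+3\kappa$ for each $y>0$. ∎

Let $\mathcal E(g)=\int_0^\infty y^{-3\kappa}\dot g^2\,dy$. In the three cases of Lemma 8, define $g_*$ on $[0,1]$ as
$$\sin(\vartheta(1-y)),\qquad y^{(1+3\kappa)/2}\,\mathsf J_{-(1+3\kappa)/2}(j_\kappa y),\qquad1-y^{1+3\kappa},$$
respectively, and extend it by zero. Each is Lipschitz.

Every Lipschitz $g$ vanishing on $[1,\infty)$ satisfies $\int g^2d\nu\le\mathcal E(g)$, with equality for $g_*$. In the first two cases this holds because $g_*$ is the positive solution of the associated Sturm–Liouville problem. In the third it is Cauchy–Schwarz. By dilation,
$$\int g^2d\nu\le\zeta\,\mathcal E(g)\quad\text{if }\zeta<1\text{ and }g=0\text{ on }[\zeta,\infty),\tag{8}$$
$$\int g^2d\nu\ge\zeta\,\mathcal E(g)\quad\text{if }\zeta>1\text{ and }g=g_*(\cdot/\zeta).\tag{9}$$

### 4.2 Proof of Proposition 7(1)

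Take $z=\delta a$ and $\Lambda=\zeta\ell$. By Lemma 6 we must show $\mathcal P\le\mathcal D+\mathcal M$ for every $\varphi$.

**Reduction.** We have $\mathcal P\le(1+2\rho)\int\varphi^2(q/m)^2V\,dk$. On $\{s>\Lambda-1\}$ we have $q\le Ca$. There $(q/m)^2V\le C\rho D(a)/a^2$, whereas the coefficient of $\varphi^2dk$ in $\mathcal M$ is at least $c\delta D(a)/a^2$. Hence $\{s>\Lambda\}$ contributes $o(1)\mathcal M$ to $\mathcal P$, and
$$\mathcal M\ge c\,w(\Lambda)^2\int_{\Lambda-1<s\le\Lambda}\varphi^2\,d\bar k.\tag{10}$$
It suffices to find a constant $\zeta'<1$ such that
$$\int_{s\le\Lambda}\varphi^2V\,dk\le\zeta'(\mathcal D+\mathcal M).\tag{11}$$

**Smoothing.** Fix a small $\varepsilon>0$. Choose $A_1$ such that $K_1=K\mathbf 1_{[-A_1,A_1]}$ has second moment $I_1=\int u^2K_1\ge(1-\varepsilon)\pi^3$. The function $G(u)=I_1^{-1}\int_{|u|}^\infty vK_1(v)\,dv$ is a probability density, and $\dot G(u)=-uK_1(u)/I_1$. For $t\in[0,\Lambda]$ and $s(k)\le\Lambda$, put
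$$\psi(t)=\frac{\int_{s'\le\Lambda}G(t-s')\,\varphi'\,d\bar k'}{\int_0^\Lambda G(t-s')\,ds'},\qquad \Upsilon(k)=\int_{s'\le\Lambda}K_1(s-s')(\varphi-\varphi')^2\,d\bar k'.$$
The denominator is at least $\frac12$, and equals $1$ on $[A_1,\Lambda-A_1]$.

Subtract the constant $\varphi(k)$ from $\varphi'$ in the formula for $\psi$. Cauchy–Schwarz at $t=s(k)$, before and after differentiating, gives
$$(\varphi-\psi(s))^2+\dot\psi(s)^2\le C\Upsilon,\qquad I_1\dot\psi(s)^2\le\Upsilon\ \text{ if }A_1\le s\le\Lambda-A_1.$$

Suppose $s,s'\le\Lambda$ and $|s-s'|\le A_1$. By (5),
$$\frac{dk\,dk'}{mm'\Omega}\ge c\,K(s-s')\,w(s)^2\,d\bar k\,d\bar k'.$$
The constant $c$ can be taken arbitrarily close to $1$ if $s\in[A_2,\Lambda-A_2]$, with $A_2$ large and $\rho$ small. Fixing such an $A_2$, we obtain
$$\mathcal D\ge c\int_{s\le\Lambda}\big[(\varphi-\psi(s))^2+\dot\psi(s)^2\big]w(s)^2\,d\bar k,\tag{12}$$
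$$\mathcal D\ge(1-2\varepsilon)\,\tfrac12\pi^3w_0^2\int_{A_2}^{\Lambda-A_2}t^{-3\kappa}\dot\psi(t)^2\,dt.\tag{13}$$

**Boundary layers.** Let $[t]$ be the point of $[A_2,\Lambda-A_2]$ nearest to $t$, and put $g(y)=\psi([\ell y])-\psi(\Lambda-A_2)$. Then (13) reads $\mathcal D\ge(1-2\varepsilon)c_\rho\mathcal E(g)$. We claim that
$$\int_{s\le\Lambda}(\varphi-g(s/\ell))^2\,V\,dk\le o(1)(\mathcal D+\mathcal M).\tag{14}$$
Indeed,
$$\varphi-g(s/\ell)=\big(\varphi-\psi(s)\big)+\big(\psi(s)-\psi([s])\big)+\psi(\Lambda-A_2).$$
By (6) and (12), the first two terms contribute at most $C\rho\mathcal D$; the second lives on two intervals of bounded length. By (10) and (12), $w(\Lambda)^2\psi(\Lambda-A_2)^2\le C(\mathcal D+\mathcal M)$. Lemma 8 gives $\int_{s\le\Lambda}V\,dk\le Cc_\rho\le Cw(\Lambda)^2/\ell$. This proves (14).

**Conclusion.** For small $\rho$, uniformly in $\varphi$,
$$\int g^2d\nu_\rho\le(\zeta+\varepsilon)\,\mathcal E(g).\tag{15}$$

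For (SRW$_3$), and for $\kappa\ge\frac13$, the functions with $\mathcal E\le1$ that vanish on $[\zeta,\infty)$ are uniformly bounded and equicontinuous. So (15) follows from Lemma 8 and (8).

For (ST$_\kappa$) with $\kappa<\frac13$, use (7) and $\int^\infty w^2=\infty$. If $A_2$ was chosen large enough, then $\nu_\rho\le(1+\varepsilon)\nu$ on $[A_2/\ell,\infty)$. The same inequality holds for the total masses of $[0,A_2/\ell]$, where $g$ is constant. Again (8) gives (15).

By (13)–(15), the left side of (11) is at most
$$\Big(\frac{(1+\varepsilon)(\zeta+\varepsilon)}{1-2\varepsilon}+o(1)\Big)(\mathcal D+\mathcal M).$$
This proves (11) when $\varepsilon$ is small. ∎

### 4.3 Proof of Proposition 7(2)

Fix $\zeta_1\in(1,\zeta)$. In Lemma 6 take $a=0$, $z=\lambda$ and $\varphi=g(s/\ell)$, where $g=g_*(\cdot/\zeta_1)$. On the support of $\varphi$ we have $\lambda/q\le Ce^{-(\zeta-\zeta_1)\ell}$. Therefore $\mathcal M=o(c_\rho)$.

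To estimate $\mathcal D$, use (5) and symmetry, with $s=\ell y$ and $s'=\ell y+u$, where $u>0$ and $y\le\zeta_1$. After division by $c_\rho$, the integrand is at most $CK(u)(1+u)^C(y+1/\ell)^{-3\kappa}$. If $\kappa\ge\frac13$, this bound gains a factor $(y+1/\ell)^{6\kappa}$, because $|\dot g(y)|\le Cy^{3\kappa}$. Dominated convergence gives
$$\mathcal D\le(1+o(1))\,c_\rho\,\mathcal E(g).$$

For the full scheme, Lemma 8 and (9) give
$$\mathcal P\ge\big((1-\eta)^2\zeta_1-o(1)\big)\,c_\rho\,\mathcal E(g).$$

It remains to estimate the loss due to binning in case (ST$_\kappa$). We have
$$\sum_BJ(B)\operatorname{Var}_{\mu_B}(\cos ky)\le\sum_yJ(y)\min(2,\eta|ky|)^2\le Cq(\eta k)\le C\eta^{1/2}q(k).$$
The nonzero jumps lying in no bin have total mass at most $C\lambda$. By Cauchy–Schwarz and (4), binning changes $r_+$ by at most
$$C\min\big(\eta^{1/2}\sqrt{qq'},\,q\big)+C\lambda\le C\eta^{1/4}q^{3/4}q'^{1/4}+C\lambda .$$
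It therefore changes $V_1$ by at most $C(\eta^{1/4}+\lambda/q)D(q)/q^2$.

In case (ST$_\kappa$) we have $\rho\int_0^{\zeta_1\ell}w^2\le Cc_\rho$. By (6), the term in $\rho^2$ is negligible, and $\mathcal P$ loses at most $(C\eta^{1/4}+o(1))c_\rho$. Since $\zeta_1>1$, we get $\mathcal P>\mathcal D+\mathcal M$ for small fixed $\eta$ and all small $\rho$. ∎

## 5. Proof of Theorem 1

### 5.1 Upper bound on the shift

Fix $\zeta<1$, let $a=e^{-\zeta\ell}$, and take $\delta$ from Lemma 4. At $\beta=\beta_a$, Proposition 7(1) gives $\mathbb E[U_{0,t}(0,0)^2]\le e^{(2+\delta)at}$. Hence $\Delta\le\beta_a-\beta_0=a^{1/2+o(1)}$. Letting $\zeta\uparrow1$ gives $\limsup\ell^{-1}\log\Delta\le-\frac12$.

### 5.2 The ground state

Now take $\beta=\beta_0$ and fix $\zeta>1$. Let $\lambda$, $\eta$ and the scheme be as in Proposition 7(2). Constants may depend on $\eta$.

At intensity zero, $\mathbf H\le0$. By continuity there is an intensity $\rho_1\in(0,(1-\eta)\rho]$ at which the operator, denoted $\mathbf H_1$, satisfies $\sup\operatorname{spec}\mathbf H_1=\lambda$. Put $f=\int_0^{1/\lambda}p_t\,dt$.

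**Lemma 9.** *There is a pointwise positive, positive semidefinite kernel $\Psi\in\ell^2$ with $\mathbf H_1\Psi=\lambda\Psi$, such that $\Phi(u)=\langle u\otimes u,\Psi\rangle$ satisfies, for every summable $u\ge0$ and every bin $B$,*
$$\text{(a) }\Phi(f)\ge\lambda^{-1+o(1)},\qquad\text{(b) }\Phi(u)\le\lambda^{-o(1)}\langle u,h\rangle^2,\qquad\text{(c) }\Phi(\mu_B*u)\le C\Phi(u).$$

*Proof.* We use Lemma 6 with $a=0$, $z=\lambda$ and intensity $\rho_1$.

**Existence.** Write $\Omega^{-1}-\Omega_0^{-1}=\rho_1r/\Omega_0^2+\rho_1^2r^2/(\Omega_0^2\Omega)$. By parity and (4), its integral in $k'$ lies between $0$ and $C\rho\int q\,\Omega_0^{-2}dk'\le C\rho D(\lambda+q)$. Thus
$$\beta_0^{-1}-\int\Omega^{-1}dk'=(1+O(\rho))\,D(\lambda+q).\tag{16}$$
The operator $\mathcal T$ is multiplication by $\int\Omega^{-1}dk'$ plus a compact operator. By (16), $\|\mathcal T\|=\beta_0^{-1}$ lies above its essential spectrum, so it has an eigenvector $\xi_0$. Then $(\xi_0+\xi_0')/\Omega$ is the Fourier transform of an eigenfunction of $\mathbf H_1$ with eigenvalue $\lambda$.

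The off-diagonal entries of $\mathbf H_1$ are nonnegative and irreducible. So the modulus of that eigenfunction is a strictly positive eigenfunction. Consequently
$$\Psi=\lim_{t\to\infty}e^{t(\mathbf H_1-\lambda)}(\mathbf 1_0\otimes\mathbf 1_0)$$
is a nonzero eigenfunction. As a limit of kernels $e^{-\lambda t}\mathbb E[u_t\otimes u_t]$, it is nonnegative and positive semidefinite. By irreducibility it is strictly positive. Also $\hat\Psi\ge0$, since $\mathbf H_1+C$ preserves positivity in Fourier variables.

**Slow variation.** Let $\xi=\int\hat\Psi\,dk'\ge0$, so that $\hat\Psi=\beta_0(\xi+\xi')/\Omega$. Define
$$\Theta(v)=\frac v{D(v)}\int\frac{\xi'\,dk'}{v+q'},$$
and normalize $\Psi$ so that $\Theta(\lambda)=1$. The two factors have logarithmic derivatives in $[0,1]$ and $[-1,0]$, so $\log\Theta$ is 1-Lipschitz in $\log v$. By (16),
$$\xi=(1+O(\rho))\,\frac{\Theta(\lambda+q)}{\lambda+q}.\tag{17}$$
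Substituting back,
$$\Theta(v)=(1+O(\rho))\int\Theta(\lambda+q')\,\frac{q'}{\lambda+q'}\,\pi_v(dk'),\qquad\pi_v(dk')=\frac{v\,dk'}{D(v)\,q'(v+q')}.$$
Here $\pi_v$ is a probability. Under it, by regular variation of $N$, the law of $\log(q'/v)$ converges to the density $K/\pi$ as $v\to0$.

Consider any sequence along which $\rho$, $v$ and $\lambda/v$ tend to $0$. A subsequence of the functions $t\mapsto\Theta(ve^t)/\Theta(v)$ converges locally uniformly. Its limit is positive and continuous, and by Fatou's lemma it is superharmonic for the walk with step density $K/\pi$. That walk is recurrent, so the limit is constant. Hence $\Theta(2v)/\Theta(v)\to1$ in this regime.

Using the Lipschitz bound on the remaining scales, we get $\sup_{[\lambda,3]}\Theta\le\lambda^{-o(1)}$. By (17),
$$\xi\le\lambda^{-o(1)}/q\ \text{ everywhere},\qquad\xi\ge c/\lambda\ \text{ on }\{q\le\lambda\}.\tag{18}$$

**Proof of (a).** The function $\hat f=(1-e^{-q/\lambda})/q$ is nonnegative, and is at least $c/\lambda$ on $\{q\le\lambda\}$. Therefore $\Phi(f)=\iint\hat\Psi\hat f\hat f'\ge cN(\lambda)^2\lambda^{-4}=\lambda^{-1+o(1)}$.

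**Proof of (b).** Let $\bar p(t)=\int_t^\infty p_s(0)\,ds=\int e^{-tq}q^{-1}dk$, which is regularly varying with index $-\frac12$. Write $\chi=\Psi(0,\cdot)$, whose Fourier transform is $\xi$. The eigenvalue equation reads
$$\Psi=\beta_0\int_0^\infty e^{-\lambda t}e^{t\mathbf L}(\mathbf 1_0\otimes\chi+\chi\otimes\mathbf 1_0)\,dt .$$
By (18), $\|p_{t/2}*\chi\|_\infty\le\lambda^{-o(1)}\bar p(t/2)$. Integrating first over the independent component of intensity $J/2$, we obtain
$$\Psi(x,x)\le\lambda^{-o(1)}\int_0^\infty p_t(x)\,\bar p(t/2)\,dt .$$

Define $t_x\ge1$ by $p_{t_x}(0)=c(1+|x|)^{-d}$, with $c$ small. The local limit theorem gives $p_t(x)\ge p_t(0)/2$ for $t\ge t_x$, so $h(x)\ge c\,\bar p(t_x)$. Moreover $p_t(x)\le C(1+|x|)^{-d}$ for all $t$. This is standard for the simple walk, and follows from the unimodality of $p_t$ [BL2, Lemma 2.3] for (ST$_\kappa$). Splitting the integral at $t_x$ bounds it by
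$$Cp_{t_x}(0)\,t_x\,\bar p(t_x)+C\bar p(t_x)^2\le Ch(x)^2 .$$
Since $\Psi(x,y)^2\le\Psi(x,x)\Psi(y,y)$, (b) follows.

**Proof of (c).** Let $\mathbf p_t$ be the transition function of $\mathbf L$. We have $\Psi\ge e^{-\lambda t}\mathbf p_t*\Psi$. So it suffices to find $t\le C/\lambda$ with $\mathbf p_t\ge c\,\mu_B\otimes\mu_B$. For (SRW$_3$), take $t=1$.

For (ST$_\kappa$), let $y_0=(1+\eta)^n\le1/N(\lambda)$ be the inner radius of $B$. Then $\mu_B\le C/y_0$. For $x,y\in B$ and $t\ge1$, Fourier inversion and $\cos u\ge1-|u|$ give
$$\mathbf p_t(x,y)\ge\iint e^{-t(q+q'-\rho_1r)}(1-|kx|-|k'y|)\ge N(1/t)^2\big(c-Cy_0N(1/t)\big).$$
Choose $t$ so that $y_0N(1/t)\in[c_0/2,c_0]$, with $c_0$ a small constant. Then $t\le C/\lambda$ and $\mathbf p_t(x,y)\ge c/y_0^2$. ∎

### 5.3 A tail with exponent below two

Run the process (3) from $u_0=f$ at the true intensity $\rho$. The gap between $\rho_1$ and $\rho$ lets us replace $\Phi$ by a smaller power of $\Phi$.

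**Lemma 10.** *There are $\theta\in(\frac12,1)$ and $c>0$, independent of $\rho$, such that for $M\ge2$ the time $\sigma=\inf\{t:\Phi(u_t)\ge M^2\Phi(f)\}$ satisfies*
$$\mathbb P(\sigma\le4\lambda^{-1}\log M)\ge cM^{-2\theta}.$$

*Proof.* Write $\Psi(u,v)=\langle u\otimes v,\Psi\rangle$. Let $u\ge0$ with $\Phi(u)=1$, let $v=\nabla_Bu$, and put
$$x=\Phi(u+v)-1=2\Psi(u,v)+\Phi(v).$$
Since $\Phi^{1/2}$ is a seminorm, Lemma 9(c) gives $\Phi(v)\le C$. By Cauchy–Schwarz, $x^2\le C\Phi(v)$.

For $x\ge-1$ we have $(1+x)^\theta\ge1+\theta x-(1-\theta)x^2$. So for $\theta$ close enough to $1$,
$$\Phi(u+v)^\theta-1-2\theta\Psi(u,v)\ge\theta(1-\eta)\Phi(v).$$
By (3) and homogeneity, the generator applied to $\Phi^\theta$ is at least
$$\theta\,\Phi(u)^{\theta-1}\Big[2\Psi(u,Hu)+\rho_1\sum_BJ(B)\Phi(\nabla_Bu)\Big]=\theta\lambda\,\Phi(u)^\theta .$$
The equality is the eigenvalue equation for $\Psi$. Thus $e^{-\theta\lambda t}\Phi(u_t)^\theta$ is a submartingale.

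By Lemma 9(c), $\Phi(u_\sigma)\le CM^2\Phi(f)$. Optional stopping gives
$$1\le CM^{2\theta}\,\mathbb P(\sigma\le t)+e^{-\theta\lambda t}M^{2\theta}.$$
For $t=4\lambda^{-1}\log M$, the last term is at most $\frac12$. ∎

### 5.4 Lower bound on the shift

Fix $\varepsilon>0$, and set
$$M=\lambda^{-\varepsilon},\qquad t=4\lambda^{-1}\log M,\qquad A=\{\sigma\le t\},\qquad p=\mathbb P(A)\ge cM^{-2\theta}.$$
Let $A^{(v)}$ be the event $A$ for the increments of $Y$ after time $v$.

**One trial.** For $v\in[1/\lambda,2/\lambda]$, Duhamel's formula and the monotonicity of $P_\cdot(0,0)$ give
$$P_v(0,x)\ge\beta_0\int_0^{1/\lambda}P_{v-s}(0,0)\,p_s(x)\,ds\ge\lambda^{1/2+o(1)}f(x).$$
The process $\langle u_t,h\rangle$ is a martingale. On $A$, Lemma 9(a),(b) give $\langle u_\sigma,h\rangle\ge M\lambda^{-1/2+o(1)}$. Hence, uniformly in such $v$,
$$\tilde P(A^{(v)})=\sum_xP_v(0,x)\,\mathbb E\big[\mathbf 1_A\,U_{0,t}h(x)\big]\ge\lambda^{1/2+o(1)}\,\mathbb E\big[\mathbf 1_A\langle u_\sigma,h\rangle\big]\ge pM\lambda^{o(1)}.\tag{19}$$
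In particular $pM\le\lambda^{-o(1)}$, so $p\to0$.

**The events for Lemma 5.** Put $T=\varepsilon_0/(3p\lambda)$. Let $\mathcal A_s$ be the union of the events $A^{(i/\lambda)}$ over integers $i$ with $[i/\lambda,i/\lambda+t]\subset[s,s+T]$. A union bound gives $\mathbb P(\mathcal C_j)\le3T\lambda p=\varepsilon_0$ for all $j$.

Now work under $\tilde P(\cdot\mid R_s=0)$. Put $t_1=t+2/\lambda$, $S_0=s$ and $S_{j+1}=\tau_{S_j+t_1}$. Say that trial $j$ succeeds if $A^{(i/\lambda)}$ occurs, where $i/\lambda$ is the first grid point at or after $S_j+1/\lambda$. The trial is decided by time $S_{j+1}$. By (19), it succeeds with conditional probability at least $pM\lambda^{o(1)}$.

Let $\iota=\varepsilon(1-\theta)/2$ and $n=\lceil\lambda^{-\iota}/(pM)\rceil$. The probability that the first $n$ trials all fail tends to $0$. For $a<\frac12$, Lemma 3, subadditivity of $x\mapsto x^a$ and Markov's inequality bound the probability of $\{S_n>s+T\}$ by
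$$C_an\,(t_1/T)^a\le\lambda^{-\iota-o(1)}\,p^{a-1}M^{-1}\le\lambda^{-\iota-o(1)}M^{2\theta(1-a)-1}.$$
Since $M^{\theta-1}=\lambda^{2\iota}$, this tends to $0$ when $a$ is close to $\frac12$. Thus $\tilde P(\mathcal A_s^c\mid R_s=0)\to0$ uniformly in $s$.

Lemma 5 now applies. As $T\le CM^2/\lambda$, it gives
$$\Delta\ge c(\beta_{1/T}-\beta_0)\ge\lambda^{1/2+\varepsilon+o(1)}.$$
Letting $\varepsilon\downarrow0$ and then $\zeta\downarrow1$ gives $\liminf\ell^{-1}\log\Delta\ge-\frac12$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Here $N(v)\sim cv^2$. Let $A$ be a large constant, and let $\rho$ be small depending on $A$.

**Upper bound.** Use the full scheme with $a=A\rho/\log^2(1/\rho)$ and $z=\delta a$, where $\delta$ comes from Lemma 4. Let $\bar\varphi$ be the mean of $\varphi$ under the probability $\beta_a\,dk/m$. Since $\Omega$ is bounded,
$$\mathcal D\ge c\int(\varphi-\bar\varphi)^2\,\frac{dk}m .$$

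By (4), $\mathcal P\le C\rho\int\varphi^2V_0\,dk$, where $V_0=\int dk'/(mm'(m+m'))$. We have $V_0\le C\log(1/a)/m$ and $\int V_0\,dk\le(\int q^{-3/2}dk)^2<\infty$. Therefore
$$\mathcal P\le C\rho\log(1/a)\,\mathcal D+C\rho\,\bar\varphi^2 .$$

Let $E=\{a^{1/2}\le q\le a^{1/4}\}$. Then $\int_Em^{-2}dk\asymp\log(1/a)$. Restricting to $q'\ge a^{1/4}$ gives $\mathcal M\ge ca\log(1/a)\int_E\varphi^2m^{-2}dk$. Integrate $\bar\varphi^2\le2\varphi^2+2(\varphi-\bar\varphi)^2$ against $m^{-2}dk$ on $E$:
$$\bar\varphi^2\le\frac{C\mathcal M}{a\log^2(1/a)}+Ca^{-1/2}\mathcal D .$$
Hence $\mathcal P\le o(1)\mathcal D+(C/A)\mathcal M\le\mathcal D+\mathcal M$. Lemmas 6 and 4 give $\Delta\le\beta_a-\beta_0\le C_A\,\rho/\log(1/\rho)$.

**Lower bound.** As in [BL2], we count jumps. Let $\mathcal N_t$ be the number of nonzero jumps of $Y$ up to time $t$, minus $\rho(1-J(0))t$. Put
$$T=A^6\rho^{-1}\log^2(1/\rho),\qquad\mathcal A_s=\{\mathcal N_{s+T}-\mathcal N_s\le-A\sqrt{\rho T}\}.$$
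Doob's inequality gives $\mathbb P(\mathcal C_i)\le8/A^2$.

Under $\tilde P$, nonzero jumps of $Y$ occur at rate
$$\rho\sum_{y\ne0}J(y)\frac{h(R-y)}{h(R)}=\rho(1-J(0))-\rho\beta_0\mathbf 1_{\{R=0\}}.$$
So $\mathcal N_t+\rho\beta_0L_t$ is a $\tilde P$-martingale with variance at most $\rho t$. Chebyshev's inequality and the last bound of Lemma 3, with $z=A/T$, give
$$\tilde P(\mathcal A_s^c\mid R_s=0)\le A^{-2}+\tilde P\Big(L_T\le\frac{2A}{\beta_0}\sqrt{T/\rho}\Big)\le A^{-2}+e^{-A}+\frac{CA^2\log T}{\sqrt{\rho T}}\le\frac CA .$$
For large $A$, Lemma 5 gives $\Delta\ge cT^{-1}\log T\ge c_A\,\rho/\log(1/\rho)$. ∎
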